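\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\sTor}{\mathcal{T}or}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\fa}{\mathfrak{a}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}

\title[Idealizers and coherence]{Idealizers and coherence: two questions of Sierra and Timmins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a subring of an idealizer in a noetherian ring to be coherent,
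in terms of a single functor $\Tor_2$. Using good filtrations, we deduce that for non-negatively graded rings of this kind,
graded coherence implies the coherence of the ring and of all its polynomial extensions. We then determine
which geometric idealizers, on an affine scheme or on a projective space, are coherent. In particular, the
non-noetherian idealizers attached to the Witt algebra are coherent, and so are their Rees rings. This answers two questions
of Sierra and Timmins.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A ring is right \emph{coherent} if its finitely generated right ideals are finitely presented. A graded ring is
\emph{graded right coherent} if this holds for homogeneous right ideals, which is enough to attach to it a
noncommutative projective scheme (see \cite{po}). For the noetherian property, the graded and ungraded
notions agree and pass to polynomial rings. Both statements fail for coherence
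(see \cite[7.3.13]{gl} and \cite[\S 2]{st}), so they have to be examined for each class of rings.\\

This paper examines them for \emph{idealizers}, a standard source of rings that are noetherian on one side only.
Here is the main example. Let $k$ be a field and $\sigma$ a $k$-automorphism of $k[a,b]$ for which the origin is not a periodic point. Put
$$\wS=k[a,b][t,t^{-1};\sigma], \qquad \wT=k\oplus(\wS a+\wS b), \qquad T=\wT\cap k[a,b][t;\sigma].$$
When $k$ has characteristic zero and $\wS$ is a polynomial ring in one variable over the localized Weyl algebra, these
rings underlie the proof by Sierra and Walton \cite{sw} that the enveloping algebra of the Witt algebra is not
noetherian. In that case they are left noetherian and not right noetherian, and Sierra and Timmins \cite{st} prove that they are
graded right coherent. They also consider the Rees rings $\mathcal{R}$ and $\widetilde{\mathcal{R}}$ of $T$ and $\wT$,
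and prove their graded right coherence for an auxiliary grading. The introduction of \cite{st} ends with the following two questions.

\begin{enumerate}
\item Are $T$ and $\wT$ right coherent?
\item Are $\mathcal{R}$ and $\widetilde{\mathcal{R}}$ graded right coherent for their canonical gradings?
\end{enumerate}

We answer both positively, in a stronger form.\\

\noindent \textbf{Theorem A}. For every commutative noetherian $k$-algebra $C$, the rings $T\otimes_k C$ and
$\wT\otimes_k C$ are right coherent. In particular $T$, $\wT$, $\mathcal{R}$ and $\widetilde{\mathcal{R}}$
are right coherent, and thus graded right coherent for any grading.\\

Theorem A follows from a general criterion. Let $I$ be a left ideal of a right noetherian ring $S$, and let $T$ now denote
any subring of $S$ containing $I$ as a two-sided ideal. The study of such rings goes back to Robson \cite{rb}. It is known from the
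works of Stafford \cite{sta} and Rogalski \cite{ro} that the right noetherian property of $T$ is controlled by the groups
$\Tor_1^S(M,S/I)$. We show that coherence is controlled by the next Tor group. The statement uses a
mild finiteness condition that we call \emph{admissibility} (Definition \ref{dadm}). It holds, for instance,
if $T/I$ is right noetherian and $IS=S$.\\

\noindent \textbf{Theorem B}. Let $(S,I,T)$ be admissible. The ring $T$ is right coherent if and only if
$\Tor_2^S(M,S/I)$ is a finitely generated $T/I$-module for every finitely generated right $S$-module $M$.
If moreover $S$, $I$ and $T$ are $\NN$-graded and $T$ is graded right coherent, then $T[z_1,\dots,z_m]$ is right coherent for all $m\geq 0$.\\

For the idealizer of a closed subscheme $Z$ moved by an automorphism, the right noetherian property is a transversality condition
on the translates of $Z$ (see \cite{ro,si,re}). Theorem B gives the corresponding description of coherence, on affine
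schemes and on projective spaces (Theorem \ref{tgeom}). For a point of a complex variety it takes the following form.\\

\noindent \textbf{Theorem C}. Let $X$ be a smooth irreducible complex affine variety or a complex projective space, endowed with an automorphism.
The $\NN$-graded idealizer of a non-periodic closed point $p\in X$ is right coherent if and only if the Zariski closure of the forward orbit of $p$ has
codimension at most one.\\

The paper has four sections. In Section 1 we compute the kernel of a matrix over $T$ and obtain the criterion.
Section 2 passes from graded to arbitrary modules by means of good filtrations, and completes the proof of Theorem B.
Section 3 treats geometric idealizers. Section 4 contains the proofs of Theorems A and C, and an application to Weyl algebras.\\

\noindent \textbf{Comments.} Sierra and Timmins also ask whether the enveloping algebra of the Witt algebra is itself coherent.
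That is a different question, and our results do not decide it. The tools used here are classical: our description of kernels is
the one used for right ideals in \cite{sta,ro}, taken one syzygy further, and the comparison between a module and its associated graded
is the usual one from the theory of $\mathcal{D}$-modules \cite{bj}. For commutative rings, the coherence of subrings sharing an
ideal with a larger ring has a long history, for which we refer to \cite[Ch.~5]{gl}.\\

\noindent \textbf{Notations and conventions.} Rings and subrings are unital. Modules are right modules unless otherwise stated, and a
\emph{finite} module is a finitely generated one. The variables $z,z_1,\dots,z_m$ are central. We use freely that a ring $T$ is right coherent if and only if
every morphism between finite free $T$-modules has a finite kernel (see \cite{ch}), and the same statement for graded rings and homogeneous morphisms.
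We call $T$ \emph{stably right coherent} if $T[z_1,\dots,z_m]$ is right coherent for all $m\geq 0$.

\section{Subidealizers and their syzygies}

In this section we relate the kernel of a matrix over $T$ to the cokernel of the same matrix over $S$, and we deduce the first half of Theorem B.

\subsection{Admissible triples}

By a \emph{triple} $(S,I,T)$ we mean a ring $S$, a left ideal $I\subset S$, and a subring $T\subset S$ containing $I$
as a two-sided ideal. We put
$$E:=T/I, \qquad V:=S/I.$$
As $IT\subset I$ and $SI=I$, the quotient $V$ is an $(S,E)$-bimodule. Hence, for an $S$-module $M$, the groups
$$H_i(M):=\Tor_i^S(M,V)$$
are $E$-modules, and the long exact sequences relating them are $E$-linear. For a submodule $L\subset S^m$, the kernel of
$L\otimes_S V\to S^m\otimes_S V$ gives an isomorphism of $E$-modules
\begin{equation}\label{etor}
H_1(S^m/L)\simeq (L\cap I^{\oplus m})/LI,
\end{equation}
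where $T$ acts on the right hand side by right multiplication.

\begin{df}\label{dadm}
A triple $(S,I,T)$ is \emph{admissible} if it satisfies the following two conditions.
\begin{enumerate}
\item The rings $S$ and $E$ are right noetherian.
\item If $M$ is a finite $S$-module with $MI=0$, then $H_i(M)$ is a finite $E$-module for all $i\geq 0$.
\end{enumerate}
The triple is \emph{graded} if $S$ is $\ZZ$-graded and $I$, $T$ are homogeneous. It is \emph{$\NN$-graded} if moreover $S_n=0$ for $n<0$.
\end{df}

Note that $IS$ is a two-sided ideal of $S$, and that condition (2) concerns the modules over $S/IS$. It is empty when $IS=S$.

\begin{lem}\label{lfin}
If $(S,I,T)$ is admissible, then $I$ is a finite right $T$-module.
\end{lem}

\noindent \textit{Proof.} The right ideal $IS$ is generated by finitely many elements $c_1,\dots,c_r$ of $I$. Therefore
$$I^2=(IS)I=\sum_j c_jI\subset \sum_j c_jT.$$
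By (\ref{etor}) we have $I/I^2\simeq H_1(S/IS)$, which is a finite $E$-module. The $c_j$, together with lifts of generators of
$I/I^2$, thus generate $I$ over $T$. \hfill $\Box$

\subsection{The coherence criterion}

Let $\varphi:T^m\to T^n$ be a morphism of $T$-modules. Its matrix also defines a morphism $\varphi_S:S^m\to S^n$.

\begin{prop}\label{pker}
Let $(S,I,T)$ be admissible. The kernel of $\varphi$ is a finite $T$-module if and only if $H_2(\mathrm{coker}\,\varphi_S)$ is a finite $E$-module.
\end{prop}

\noindent \textit{Proof.} Let $K$ be the kernel of $\varphi$, and let $L$ and $M$ be the kernel and the cokernel of $\varphi_S$. We have $K=L\cap T^m$, and thus
$$KI\subset LI\subset L\cap I^{\oplus m}\subset K.$$
In particular $K/LI$ is an $E$-module, and the kernel of the natural map $K/LI\to E^m$ is $(L\cap I^{\oplus m})/LI$. By (\ref{etor}) this kernel is
$H_1(S^m/L)$. The exact sequence $0\to S^m/L\to S^n\to M\to 0$ identifies it with $H_2(M)$. We get an exact sequence of $E$-modules
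$$0\longrightarrow H_2(M)\longrightarrow K/LI\longrightarrow E^m.$$
As $E$ is right noetherian, $K/LI$ is finite if and only if $H_2(M)$ is finite.

It remains to see that $LI$ is a finite $T$-module. As $S$ is right noetherian, $L$ is generated over $S$ by finitely many elements $l_j$. Then
$LI=\sum_j l_jSI=\sum_j l_jI$ is a quotient of a finite sum of copies of $I$, and we conclude by Lemma \ref{lfin}. \hfill $\Box$

\begin{thm}\label{tcrit}
Let $(S,I,T)$ be admissible.
\begin{enumerate}
\item The ring $T$ is right coherent if and only if $H_2(M)$ is a finite $E$-module for every finite $S$-module $M$.
\item If the triple is graded, $T$ is graded right coherent if and only if $H_2(M)$ is a finite $E$-module for every finite graded $S$-module $M$.
\end{enumerate}
\end{thm}

\noindent \textit{Proof.} In both cases the condition is sufficient by Proposition \ref{pker}. For the converse, we must take into account that a finite $S$-module
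need not be presented by a matrix over $T$.

Assume that $T$ is right coherent and write $M=S^n/N$. The $S$-module $NIS$ is generated by finitely many elements of $NI\subset T^n$. These are
the columns of a matrix $\varphi$ over $T$, with $M':=\mathrm{coker}\,\varphi_S=S^n/NIS$. By Proposition \ref{pker}, $H_2(M')$ is finite.
The exact sequence $0\to N/NIS\to M'\to M\to 0$ gives an exact sequence
$$H_2(M')\longrightarrow H_2(M)\longrightarrow H_1(N/NIS).$$
The last term is finite by admissibility, so $H_2(M)$ is finite. If $M$ is graded, we take for $S^n$ a graded free module, for $N$ a graded submodule, and we choose homogeneous generators of $NIS$. Then $\varphi$ is
homogeneous, and the argument only uses graded coherence. \hfill $\Box$

\section{Good filtrations}

In this section $(S,I,T)$ is an $\NN$-graded admissible triple. We show that the finiteness of $H_i$ can be tested on graded modules, and that it persists over polynomial rings.

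\subsection{Reduction to graded modules}

We give $z$ degree one. Then $(S[z],I[z],T[z])$ is an $\NN$-graded triple, with quotient ring $E[z]$ and bimodule $V[z]=S[z]\otimes_S V$.
For an $S[z]$-module $M$, flat base change gives
$$\Tor_i^{S[z]}(M,V[z])\simeq \Tor_i^S(M,V)=H_i(M),$$
where $z$ acts on the right hand side through its action on $M$. We can therefore use the notation $H_i$ for both triples.

\begin{prop}\label{pgood}
Let $\fa$ be a homogeneous two-sided ideal of $S$ and let $i\geq 0$. Assume that $H_i(M)$ is finite over $E$ for every finite graded $S$-module $M$ killed by $\fa$.
Then $H_i(M)$ is finite over $E[z_1,\dots,z_m]$ for every $m\geq 0$ and every finite $S[z_1,\dots,z_m]$-module $M$ killed by $\fa$, graded or not.
\end{prop}

\noindent \textit{Proof.} We proceed in two steps.\\

\noindent \textbf{Graded modules.} Let $M$ be a finite graded $S[z]$-module killed by $\fa$, and let $M'\subset M$ consist of the elements killed by a power of $z$.
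As $S[z]$ is right noetherian, $M'$ is finite and killed by a single power of $z$. It is thus a finite graded $S$-module, and $H_i(M')$ is finite. Since $E[z]$ is right noetherian, we may replace
$M$ by $M/M'$, and assume that $z$ is injective on $M$.

The long exact sequence for multiplication by $z$ now gives an injection
$$H_i(M)/H_i(M)z\hookrightarrow H_i(M/Mz).$$
The target is finite over $E$ by assumption, hence so is the source. The module $H_i(M)$ is graded, and it is bounded below because $M$ is bounded below and $S$ and $V$ are $\NN$-graded. By induction on the degree,
homogeneous lifts of generators of $H_i(M)/H_i(M)z$ generate $H_i(M)$ over $E[z]$.

We have shown that the assumption of the proposition is inherited by $S[z]$ and $\fa[z]$. We only used condition (1) of Definition \ref{dadm}, which is also inherited. By induction, the proposition holds for graded modules and for every $m$.\\

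\noindent \textbf{Arbitrary modules.} By the first step we may replace $S$ by $S[z_1,\dots,z_m]$, and so assume that $m=0$. Let $M$ be an $S$-module killed by $\fa$ and generated by $u_1,\dots,u_r$. Consider the good filtration
$F_nM=\sum_j u_jS_{\leq n}$ and its Rees module
$$\widehat{M}:=\bigoplus_{n\geq 0}(F_nM)z^n\subset M[z].$$
We let $s\in S_d$ act on $\widehat{M}$ as multiplication by $sz^d$. This makes $\widehat{M}$ a finite graded $S[z]$-module killed by $\fa$. Evaluation at $z=1$ gives an exact sequence of $S$-modules
$$0\longrightarrow \widehat{M}\stackrel{z-1}{\longrightarrow}\widehat{M}\longrightarrow M\longrightarrow 0.$$
The element $z-1$ acts injectively on any graded module, in particular on $H_{i-1}(\widehat{M})$. Therefore
$$H_i(M)\simeq H_i(\widehat{M})/H_i(\widehat{M})(z-1).$$
By the first step $H_i(\widehat{M})$ is finite over $E[z]$, so $H_i(M)$ is finite over $E$. \hfill $\Box$

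\subsection{Stable coherence}

We can now finish the proof of Theorem B.

\begin{thm}\label{tstable}
For an $\NN$-graded admissible triple $(S,I,T)$ the following are equivalent.
\begin{enumerate}
\item $T$ is graded right coherent.
\item $T$ is right coherent.
\item $T$ is stably right coherent.
\end{enumerate}
\end{thm}

\noindent \textit{Proof.} Only $(1)\Rightarrow(3)$ needs an argument. Proposition \ref{pgood}, applied with $\fa=IS$ and each $i\geq 0$, shows that the triple obtained by adjoining $z_1,\dots,z_m$ is
admissible. By Theorem \ref{tcrit} (2), the same proposition applies with $\fa=0$ and $i=2$. The new triple thus satisfies the condition of Theorem \ref{tcrit} (1). \hfill $\Box$

\section{Geometric idealizers}

In this section we compute the functor $H_2$ for the idealizer of a closed subscheme, and turn the criterion into a geometric condition.

\subsection{The two settings}\label{sset}

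In both settings we have a noetherian scheme $X$ and a family of closed subschemes $Z_n$, $n\in\ZZ$, which are the translates of $Z=Z_0$ under the powers of an automorphism of $X$. We assume throughout this section that
\begin{equation}\label{eempty}
Z_0\cap Z_1\cap\dots\cap Z_N=\emptyset \quad \textrm{for some } N\geq 0.
\end{equation}
The same then holds for any $N+1$ consecutive translates.\\

\noindent \textbf{The affine setting.} Let $R$ be a commutative noetherian ring with an automorphism $\sigma$ and an ideal $J$. Let $X=\Spec R$ and let $Z_n$ be defined by $\sigma^n(J)$. We put
$$S=R[t;\sigma], \qquad I=SJ, \qquad T=R+SJ,$$
$$\wS=R[t,t^{-1};\sigma], \qquad \wT=R+\wS J,$$
with the rule $tr=\sigma(r)t$ and the grading by powers of $t$. The rings $S$ and $\wS$ are noetherian. For both triples $(S,I,T)$ and $(\wS,\wS J,\wT)$ we have $E=R/J$.
As $S$ and $\wS$ are free right $R$-modules, and $V$ is induced from $R/J$, we have in both cases
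\begin{equation}\label{eaff}
H_i(M)\simeq \Tor_i^R(M,R/J)
\end{equation}
as $R/J$-modules. For an $R$-module $Q$, we write $Qt^n$ for the degree $n$ part of $Q\otimes_R\wS$. Transport of structure by $\sigma^n$ gives an isomorphism of groups
\begin{equation}\label{etwist}
\Tor_i^R(Qt^n,R/J)\simeq \Tor_i^R(Q,R/\sigma^n(J)).
\end{equation}

The degree $n$ part of $IS$ is $(J+\sigma(J)+\dots+\sigma^n(J))t^n$. By (\ref{eempty}), $S/IS$ is a finite $R$-module and $\wS J\wS=\wS$. Together with (\ref{eaff}), this shows that both triples are admissible.\\

\noindent \textbf{The projective setting.} Let $P=k[x_0,\dots,x_d]$, with a graded $k$-automorphism $\sigma$ and a proper homogeneous ideal $J$. Let $X=\PP^d_k$ and let $Z_n$ be defined by $\sigma^n(J)$. Inside $P[t;\sigma]$ we put
$$S=\bigoplus_{n\geq 0}P_nt^n,\qquad I=\bigoplus_{n\geq 1}t^nJ_n,\qquad T=k\oplus I.$$
Here $E=k$. The ring $S$ is the Zhang twist of $P$. It is noetherian, and $Q\mapsto \bigoplus_n Q_nt^n$ is an equivalence from finite graded $P$-modules to finite graded $S$-modules (see \cite{zh}).

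In the same way, a graded $P$-module $G$ gives a graded left $S$-module $\bigoplus_n t^nG_n$, with action $(t^mf)(t^ng)=t^{m+n}\sigma^{-n}(f)g$. This functor is exact, preserves finite graded free modules, and sends $P/J$ to $V$.
Let $\sigma^nG$ be the module obtained from $G$ by transport of structure along $\sigma^n$. The rule $qt^j\otimes t^{n-j}g\mapsto q\otimes\sigma^n(g)$ defines a natural map
$$\Big(\big(\textstyle\bigoplus_j Q_jt^j\big)\otimes_S\big(\bigoplus_j t^jG_j\big)\Big)_n\longrightarrow (Q\otimes_P\sigma^nG)_n,$$
which is bijective when $G$ is free. Applying it to a free resolution of $P/J$, we get for $M=\bigoplus_n Q_nt^n$
\begin{equation}\label{eproj}
H_i(M)_n\simeq \Tor_i^P(Q,P/\sigma^n(J))_n.
\end{equation}

The degree $n$ part of $IS$ is $\sum_{j\leq n}\sigma^j(J_j)P_{n-j}t^n$. Suppose that $J$ is generated in degrees $\leq e$. By (\ref{eempty}), the forms in $\sigma^j(J_j)$ for $e\leq j\leq e+N$ have no common zero in $X$.
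Hence $S/IS$ is finite dimensional, and so is every finite module $M$ over it. As $V$ has a resolution by finite free left modules, all the $H_i(M)$ are then finite dimensional. The triple is thus admissible.\\

In (\ref{eproj}) the ideal moves with the degree. The next lemma takes care of this.

\begin{lem}\label{lunif}
Let $Q$ be a finite graded $P$-module. There is an integer $n_0$ such that, for all $g\in GL_{d+1}(k)$ and all $n\geq n_0$, the space $\Tor_2^P(Q,P/g(J))_n$ is zero if and only if the sheaf on $X$ associated to
$\Tor_2^P(Q,P/g(J))$ is zero.
\end{lem}

\noindent \textit{Proof.} The Hilbert function of a finite graded $P$-module is eventually zero if the associated sheaf is zero, and eventually positive otherwise. It is thus enough to show that the modules $\Tor_2^P(Q,P/g(J))$ have only finitely many different Hilbert functions.

Let $A$ be the coordinate ring of $GL_{d+1}$. Apply the universal element of $GL_{d+1}(A)$ to a finite graded free resolution of $P/J$, and tensor the result with $Q$ over $P$. We get a bounded complex $(K,\partial)$ of finite graded $A\otimes_kP$-modules,
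whose fiber at $g$ computes $\Tor^P_*(Q,P/g(J))$. In each degree, the dimension of the second homology of a fiber is
$$\dim \mathrm{coker}\,\partial_3+\dim \mathrm{coker}\,\partial_2-\dim K_1,$$
and these three modules commute with base change. Over any integral closed subscheme of $GL_{d+1}$ they are flat on a dense open subset, by generic flatness. On this open subset all their graded pieces have constant rank. We conclude by noetherian induction. \hfill $\Box$

\subsection{The transversality condition}

The following definition is modelled on the critical transversality of \cite{si}, which asks for the vanishing of all the higher Tor sheaves.

\begin{df}\label{dtrans}
A family of closed subschemes $(Z_n)_{n\in\Lambda}$ of $X$ is \emph{$2$-transverse} if, for every integral closed subscheme $Y\subset X$, we have
$$\sTor_2^X(\OO_Y,\OO_{Z_n})=0$$
for all but finitely many $n\in\Lambda$.
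\end{df}

A finite $R$-module, or a finite graded $P$-module, has a finite filtration whose successive quotients are (shifted) quotients of the ring by prime ideals. In our two settings, we can therefore replace $\OO_Y$ by an arbitrary coherent sheaf in this definition.

\begin{thm}\label{tgeom}
In either setting of \S\,\ref{sset}, the following are equivalent.
\begin{enumerate}
\item $T$ is graded right coherent.
\item $T$ is right coherent.
\item $T$ is stably right coherent.
\item The family $(Z_n)_{n\geq 0}$ is $2$-transverse.
\end{enumerate}
In the affine setting, the same equivalences hold for $\wT$ and the family $(Z_n)_{n\in\ZZ}$.
\end{thm}

\noindent \textit{Proof.} For $T$, the first three conditions are equivalent by Theorem \ref{tstable}. We compare $(1)$ and $(4)$ using Theorem \ref{tcrit} (2), and then treat $\wT$.\\

\noindent \textbf{The projective setting.} Let $M=\bigoplus_nQ_nt^n$ be a finite graded $S$-module, and $\mathcal{Q}$ the sheaf associated to $Q$. The graded pieces of $H_2(M)$ are finite dimensional and vanish in very negative degrees. By (\ref{eproj}) and Lemma \ref{lunif}, $H_2(M)$ is finite dimensional if and only if
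$\sTor_2^X(\mathcal{Q},\OO_{Z_n})=0$ for $n\gg 0$. This proves $(1)\Leftrightarrow(4)$.\\

\noindent \textbf{The affine setting.} Let $M$ be a finite graded $S$-module. The kernel and the cokernel of multiplication by $t$ on $M$ are finite graded modules over $S/tS=R$, so they vanish in large degrees. There is thus a finite $R$-module $Q$ with $M_n\simeq Qt^n$ for $n\gg 0$.
Every finite $R$-module $Q$ occurs, by taking $M=Q\otimes_RS$. By (\ref{eaff}), $H_2(M)$ is the direct sum of the finite $E$-modules $\Tor_2^R(M_n,R/J)$. It is finite if and only if almost all of them are zero. By (\ref{etwist}) this means that
$\Tor_2^R(Q,R/\sigma^n(J))=0$ for $n\gg 0$, and we get $(1)\Leftrightarrow(4)$ again.\\

\noindent \textbf{The ring $\wT$.} The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are clear, and $(1)\Rightarrow(4)$ follows as above by taking $M=Q\otimes_R\wS$. Assume $(4)$, and let us first prove $(2)$.

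Let $M$ be a finite $\wS$-module, and $M^+$ the $S$-submodule generated by a finite set of generators of $M$. Then $M$ is the increasing union of the finite $S$-modules $M^+t^{-j}$, $j\geq 0$. The $R$-module $Q=M^+/M^+t$ is finite, and
$$M^+t^{-j}/M^+t^{-j+1}\simeq Qt^{-j}$$
as $R$-modules. By $(4)$ and (\ref{etwist}), there is $j_0$ such that $\Tor_2^R(Qt^{-j},R/J)=0$ for $j>j_0$. As Tor commutes with filtered colimits, the map
$$\Tor_2^R(M^+t^{-j_0},R/J)\longrightarrow\Tor_2^R(M,R/J)$$
is surjective. We already know that $T$ is right coherent, so the source is a finite $E$-module by Theorem \ref{tcrit} (1) and (\ref{eaff}). Hence $H_2(M)$ is finite, and $\wT$ is right coherent.

To prove $(3)$, observe that adjoining $z_1,\dots,z_m$ to $T$ or to $\wT$ amounts to replacing $R$ by $R[z_1,\dots,z_m]$ and $Z_n$ by $Z_n\times\mathbb{A}^m$. Since $T$ is stably right coherent, the implication $(2)\Rightarrow(4)$ for $T[z_1,\dots,z_m]$ shows that
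$(Z_n\times\mathbb{A}^m)_{n\geq 0}$ is $2$-transverse. The same argument with $\sigma^{-1}$ in place of $\sigma$ applies to the indices $n\leq 0$. The implication $(4)\Rightarrow(2)$ that we have just proved then shows that $\wT[z_1,\dots,z_m]$ is right coherent. \hfill $\Box$

\section{Examples and applications}

We now make the transversality condition explicit in the cases needed for Theorems A and C. We keep the notations of \S\,\ref{sset}, and check condition (\ref{eempty}) in each case.

\subsection{The questions of Sierra and Timmins}

In codimension two, it is enough that the translates of $Z$ move away from each point.

\begin{cor}\label{ctwo}
Assume that $\OO_Z$ has projective dimension at most two at every point of $X$, and that each point of $X$ lies on only finitely many of the $Z_n$, $n\in\ZZ$. Then $T$ is stably right coherent, and so is $\wT$ in the affine setting.
\end{cor}

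\noindent \textit{Proof.} The intersection of the $Z_n$ for $n\geq 0$ is empty and $X$ is noetherian, so (\ref{eempty}) holds. Let $Y$ be an integral closed subscheme. Locally on $X$, a free resolution of $\OO_{Z_n}$ of length two exhibits
$\sTor_2^X(\OO_Y,\OO_{Z_n})$ as a subsheaf of a free $\OO_Y$-module. This sheaf is thus torsion free on $Y$. It is also supported on $Z_n$, so it vanishes unless $Z_n$ contains the generic point of $Y$. This happens for finitely many $n$, and Theorem \ref{tgeom} applies. \hfill $\Box$ \\

\noindent \textit{Proof of Theorem A.} Let $T$ and $\wT$ be the rings of the introduction. Take $R=C[a,b]$ and $J=(a,b)$, and extend $\sigma$ to $R$ by $C$-linearity. As $R=C\oplus J$, the two rings of the affine setting are $T\otimes_kC$ and $\wT\otimes_kC$.
The Koszul complex is a free resolution of $R/J$ of length two, and the $Z_n$ are pairwise disjoint because the origin is not periodic. By Corollary \ref{ctwo} both rings are right coherent.

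The Rees ring of $T$ is $\mathcal{R}=\bigoplus_nT_{\leq n}s^n$. The map sending $x\in T_j$ to $xs^j$ and $z$ to $s$ is a ring isomorphism $T[z]\simeq\mathcal{R}$. In the same way $\wT[z]\simeq\widetilde{\mathcal{R}}$.
The last assertion of the theorem follows by taking $C=k$ and $C=k[z]$. \hfill $\Box$ \\

In the case considered in \cite{st}, $\wS=k[t,t^{-1}][\partial;\frac{d}{dt}]\otimes_kk[v_0]$ has degree zero part $k[t\partial,v_0]$. Conjugation by $t$ fixes $v_0$ and sends $t\partial$ to $t\partial-1$. In characteristic zero this translation has no periodic point, so Theorem A does apply.

\subsection{Idealizers of points}

In higher dimension, coherence depends on the orbit.

\begin{cor}\label{cpoint}
Assume that $X$ is regular and that the $Z_n$ are pairwise distinct reduced closed points $p_n$. Then $T$ is right coherent if and only if every closed subset of $X$ of codimension at least two contains only finitely many of the $p_n$, $n\geq 0$.
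In the affine setting the same holds for $\wT$, with $n\in\ZZ$.
\end{cor}

\noindent \textit{Proof.} Condition (\ref{eempty}) holds with $N=1$. For $Y$ integral, $\sTor_2^X(\OO_Y,\OO_{p_n})$ is non-zero exactly when $p_n\in Y$ and $\OO_Y$ has projective dimension at least two at $p_n$.
If $Y$ has codimension at most one, it is a component of $X$ or a Cartier divisor, and this projective dimension is at most one. In general, the projective dimension at a point of $Y$ is at least the codimension of $Y$.
The sheaf is therefore non-zero if and only if $p_n\in Y$ and $Y$ has codimension at least two. We conclude by Theorem \ref{tgeom}. \hfill $\Box$ \\

\noindent \textit{Proof of Theorem C.} Write $p_n=\tau^n(p)$, where $\tau$ is the automorphism of $X$ translating the $Z_n$. Let $O$ be the Zariski closure of $\{p_n\}_{n\geq 0}$. If $O$ has codimension at least two, $T$ is not right coherent by Corollary \ref{cpoint}.

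Conversely, suppose that $T$ is not right coherent. Then some closed subset $Y$ of codimension at least two contains infinitely many $p_n$. We use the theorem of Bell, Ghioca and Tucker \cite{bgt}: for an \'etale endomorphism $\tau$ of a complex quasi-projective variety,
a point $p$ and a closed subvariety $Y$, the set of $n\geq 0$ with $\tau^n(p)\in Y$ is the union of a finite set and of finitely many arithmetic progressions. There are thus $l\geq 0$ and $m\geq 1$ such that $p_{l+jm}\in Y$ for all $j\geq 0$. Hence
$$O\subset\{p_0,\dots,p_{l-1}\}\cup Y\cup\tau(Y)\cup\dots\cup\tau^{m-1}(Y),$$
and $O$ has codimension at least two. \hfill $\Box$

\begin{ex}
\emph{Let $\tau$ be the diagonal automorphism $(1,q_1,\dots,q_d)$ of $\PP^d_{\CC}$, and $p=[1:\dots:1]$. Let $\rho$ be the rank of the subgroup of $\CC^\times$ generated by the $q_i$, and assume $\rho\geq 1$. The closure of the orbit of $p$ has dimension $\rho$.
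The connected graded domain $T$ is therefore right coherent exactly when $\rho\geq d-1$. By comparison, it is right noetherian exactly when $\rho=d$ (see \cite{ro}).}
\end{ex}

\begin{ex}
\emph{Let $\sigma$ be a non-zero translation of $\CC[a,b,c]$ and $J=(a,b,c)$. The orbit of the origin lies on a line, so neither $T$ nor $\wT$ is graded right coherent. Theorem A thus does not extend to three variables.}
\end{ex}

\subsection{Weyl algebras}

Theorem \ref{tcrit} does not require a grading. Let $A_n$ be the $n$-th Weyl algebra over a field $k$ of characteristic zero. It is a simple noetherian ring of global dimension $n$ (see \cite{bj}). For any non-zero proper left ideal $I$ we have $IA_n=A_n$, so the triple $(A_n,I,k+I)$ is admissible.

\begin{cor}\label{cweyl}
If $I$ is a proper left ideal of $A_2$ such that $A_2/I$ is holonomic, then $k+I$ is right coherent. For $n\geq 3$, the ring $k+\sum_iA_n\partial_i$ is not right coherent.
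\end{cor}

\noindent \textit{Proof.} The left module $V=A_2/I$ has a resolution of length two by finite projective modules. Therefore
$$H_2(M)\simeq \mathrm{Hom}_{A_2}(V^\vee,M),\qquad V^\vee:=\mathrm{Ext}^2_{A_2}(V,A_2).$$
The module $V^\vee$ is holonomic. If $M$ is finite, every morphism $V^\vee\to M$ lands in the largest holonomic submodule of $M$. Morphisms between holonomic modules form a finite dimensional space (see \cite{bj}), so Theorem \ref{tcrit} gives the first statement.

In the second case $V=k[x_1,\dots,x_n]$. Take $M=A_n/(\partial_1A_n+\partial_2A_n)$. The Koszul resolution of $M$ identifies $H_2(M)$ with the space of polynomials killed by $\partial_1$ and $\partial_2$. This is $k[x_3,\dots,x_n]$, which is infinite dimensional. \hfill $\Box$

\end{document}
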